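\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\grC{{\mathfrak C}}\def\grI{{\mathfrak I}}\def\grS{{\mathfrak S}}
\def\grm{{\mathfrak m}}\def\grh{{\mathfrak h}}
\def\calL{{\mathcal L}}\def\calR{{\mathcal R}}
\def\dbR{{\mathbb R}}\def\dbZ{{\mathbb Z}}\def\bfh{{\mathbf h}}
\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\newcommand{\suma}{\sideset{}{^*}\sum_{a}}

\begin{document}
\title[Higher order expansions in Waring's problem]{Higher order expansions in Waring's problem: how many terms are there?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge 3$. Vaughan and Wooley expanded the number of representations of an integer as a sum of $s$ positive $k$th powers to order $J$, assuming a minor arc estimate, that $s\ge (J+1)(k+2)$, and that $J\le k$ when $k$ is odd. We weaken the first assumption, replace the second by $s\ge Jk+3$, and remove the third. For $J\ge 3$ we prove unconditionally that the condition $s\ge Jk+3$ cannot be relaxed when $k$ is odd, and cannot be relaxed by more than one when $k$ is even.
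\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $k\ge 3$, and let $R_s(n)$ count the solutions of $x_1^k+\dots+x_s^k=n$ in positive integers. Write $e(z)=e^{2\pi iz}$ and $\Gamma_k=\Gamma(1+1/k)$, and put
$$S(q,a)=\sum_{r=1}^qe(ar^k/q),\qquad \grS_s(n)=\sum_{q=1}^\infty\suma\bigl(q^{-1}S(q,a)\bigr)^se(-na/q),$$
where the star restricts $a$ to reduced residues modulo $q$. Hardy and Littlewood \cite{HL} showed that $R_s(n)\sim\Gamma_k^s\Gamma(s/k)^{-1}\grS_s(n)n^{s/k-1}$ when $s$ is large, and Loh \cite{Loh} found that the error here is $\Omega(n^{(s-1)/k-1})$. Vaughan and Wooley \cite{VW} accounted for this by establishing formulae of the shape
\begin{equation}\label{1.1}
R_s(n)=\sum_{\nu=0}^J\grC_\nu(n)n^{(s-\nu)/k-1}+o\bigl(n^{(s-J)/k-1}\bigr).
\end{equation}
We call (\ref{1.1}) an {\it expansion of order $J$}. Schindler \cite{Sch} has since obtained multi-term expansions for general forms in sufficiently many variables. Our concern is with the number of variables that (\ref{1.1}) really requires.

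Let $P$ be large, put $f(\alpha)=f(\alpha;P)=\sum_{1\le x\le P}e(\alpha x^k)$, and let $\grm$ be the set of $\alpha\in[0,1)$ such that $\|q\alpha\|>P^{1-k}/(2k)$ for $1\le q\le P$. Following \cite{VW}, we say that $s$ is {\it $J$-admissible} if $\int_\grm|f(\alpha)|^s\d\alpha=o(P^{s-k-J})$. Theorems 1.1 and 1.2 of \cite{VW} establish (\ref{1.1}) under three assumptions: that $s$ is $J$-admissible, that $s\ge(J+1)(k+2)$, and that $J\le k$ if $k$ is odd. It is remarked there that the last could be lifted, at the price of a complicated analysis involving higher Bernoulli polynomials.

The coefficients in fact have a simple description to all orders. Let $B_m(x)$ be the Bernoulli polynomials, and put
\begin{equation}\label{1.2}
T_m(q,a)=-\frac{q^{km}}{km+1}\sum_{r=1}^qB_{km+1}(r/q)e(ar^k/q)\qquad(m\ge0).
\end{equation}
Define $C_\nu(q,a)$ by the identity of formal power series
\begin{equation}\label{1.3}
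\sum_{\nu\ge0}C_\nu(q,a)z^\nu=\Bigl(\Gamma_kq^{-1}S(q,a)+\sum_{m\ge0}\frac{(-1)^m}{m!}T_m(q,a)z^{km+1}\Bigr)^s,
\end{equation}
and then put
\begin{equation}\label{1.4}
\grC_\nu(n)=\frac1{\Gamma((s-\nu)/k)}\sum_{q=1}^\infty\suma C_\nu(q,a)e(-na/q).
\end{equation}
When $\nu\le k$, only $T_0$ intervenes, and these are the coefficients of \cite{VW}. When $k$ is even, the symmetry $r\mapsto q-r$ shows that $T_0=-\frac12$ and $T_m=0$ for $m\ge1$, so that $\grC_\nu$ is a constant multiple of $\grS_{s-\nu}$.

We shall work with smaller sets of minor arcs. Let $\grm_\theta=\grm_\theta(P)$ be the set of $\alpha\in[0,1)$ such that $\|q\alpha\|>P^{\theta-k}$ for $1\le q\le P^\theta$. These sets shrink as $\theta$ grows, and $\grm_1\subset\grm$. Write
$$\Theta=\min\Bigl\{\frac k2,\ \frac{2(s-J)}{s+4}\Bigr\}.$$

\begin{theorem}\label{t1}
Let $J\ge1$ and $s\ge Jk+3$. Suppose that, for some $\theta$ with $0<\theta<\Theta$, one has
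\begin{equation}\label{1.5}
\int_{\grm_\theta}|f(\alpha)|^s\d\alpha=o(P^{s-k-J}).
\end{equation}
Then the series (\ref{1.4}) converges for $0\le\nu\le J$, and the expansion (\ref{1.1}) holds with these coefficients.
\end{theorem}

It follows that the first of the three assumptions of \cite{VW} suffices by itself.

\begin{theorem}\label{t2}
Let $J\ge1$. The expansion (\ref{1.1}) holds, with coefficients (\ref{1.4}), whenever $s$ is $J$-admissible. When
\begin{equation}\label{1.6}
s>k(k+1)+(J-1)\min\{2^{k-1},k(k-1)\},
\end{equation}
it holds unconditionally, with an error $O(n^{(s-J)/k-1-\delta})$ for some $\delta>0$.
\end{theorem}

The range (\ref{1.6}) is that supplied by Weyl's inequality and Vinogradov's mean value theorem \cite{BDG,Woo19}. The unconditional assertion is new when $k$ is odd and $J>k$. Thus sums of $s$ cubes have an expansion of any order $J\ge1$ once $s\ge4J+9$.

Next we show that the condition $s\ge Jk+3$ is the right one, even if other coefficients are allowed. By a {\it singular series} we mean a function
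$$\grC(n)=\sum_{q=1}^\infty\suma\gamma(q,a)e(-na/q),$$
in which $\gamma(q,a)$ grows at most polynomially in $q$, and whose partial sums $\grC(n;X)$ over $q\le X$ satisfy $\grC(n)-\grC(n;X)\ll X^{-\delta}n^\eps$ for some fixed $\delta>0$ and all $X\ge1$. In particular, $\grC(n)\ll n^\eps$. The coefficients in Theorem \ref{t1} are of this kind.

\begin{theorem}\label{t3}
Let $s\ge2k+3$, and suppose that $R_s(n)$ has an expansion of order $J$ whose coefficients are singular series. Then $s\ge Jk+3$ if $k$ is odd, and $s\ge Jk+2$ if $k$ is even.
\end{theorem}

No minor arc hypothesis is made here. The theorem rests on $\Omega$-results for the remainder left by all the available terms, given in Lemmata \ref{l8.1} and \ref{l9.1}. For odd $k$, the obstruction comes from multiples $n$ of a prime power $p^k$ of size about $n^{1/k}$, and from the solutions with $p^k\mid x_1+x_2$ and $p\mid x_3,\dots,x_s$. For even $k$, it is an arithmetic relative of the oscillating terms familiar from the count of lattice points in super spheres (see \cite{Kra}).

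The passage from $\grm$ to $\grm_\theta$ is needed to reach this threshold, since no exponent $s\le(J+1)k$ is $J$-admissible. By contrast, we show in \S6 that square-root cancellation in the usual approximation to $f(\alpha)$ would imply (\ref{1.5}) whenever $s\ge Jk+3$ and $s>2k+2J$. The second inequality is automatic for $J\ge4$. Subject to such cancellation, therefore, when $k$ is odd, $J\ge4$ and $s\ge2k+3$, an expansion of order $J$ exists {\it if and only if} $s\ge Jk+3$.

We fall short of an unconditional criterion in two respects. For even $k$, the single value $s=Jk+2$ is left undecided. More seriously, we prove no new minor arc estimate, and (\ref{1.5}) is unknown near the threshold. Some such input is unavoidable: as we also show in \S6, the validity of (\ref{1.1}) for $s=Jk+3$ and large $J$ would itself give a Weyl-type bound with exponent about $1/k$.

Our last result sharpens \cite[Theorem 1.3]{VW}.

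\begin{theorem}\label{t4}
Let $J\ge1$ and $s\ge\max\{Jk+3,2k+2J+1\}$. Suppose that $\int_{\grm_\theta}|f(\alpha)|^{2s}\d\alpha=o(P^{2s-k-2J})$ for some $\theta$ with $0<\theta<\Theta$. Then (\ref{1.1}) holds, with coefficients (\ref{1.4}), as $n\to\infty$ through a set of density one. For $k=3$, this is the case unconditionally when $s\ge4J+5$.
\end{theorem}

For cubes, the conditions of \cite{VW} are $s\ge5J+5$ and $J\le3$.

As in \cite{VW}, we expand the generating function about its major arc approximation and use Euler--Maclaurin summation. The difficulty is that the classical bound for the error in this approximation is essentially sharp \cite{BD}, yet too weak for the terms that are linear or quadratic in the error. In these terms we sum over numerators and integrate along the arcs before taking absolute values, in the spirit of Kloosterman's refinement. The complete sums that arise are estimated in \S2. We smooth the generating function in \S3, and treat the major arcs in \S\S4 and 5. Theorems \ref{t1}, \ref{t2} and \ref{t4} are deduced in \S6. The proof of Theorem \ref{t3} occupies \S\S7--9, where we return to the power series of Hardy and Littlewood.

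Statements involving $\eps$ hold for every $\eps>0$. Implicit constants may depend on $\eps$ and on the fixed parameters, but not on $n$, $P$, $q$ or $a$. The letter $p$ denotes a prime, and $\|x\|$ is the distance from $x$ to $\dbZ$. Except in \S6 we assume that $s\ge2k+3$, and throughout we write
$$\lambda=(s-2)/k.$$

\section{The singular series}

Put $S(q,a,h)=\sum_{r=1}^qe((ar^k+hr)/q)$, and suppose throughout that $(a,q)=1$. By \cite[Lemma 4.1]{Vau}, one has
\begin{equation}\label{2.1}
S(q,a,h)\ll q^{1/2+\eps}(q,h).
\end{equation}
The function $\rho(q)=q^{1/k-1}\max_a|S(q,a)|$ is multiplicative and bounded \cite[Theorem 4.2]{Vau}. When $q=p^l$, we read the following from \cite[Lemmata 4.3 and 4.4]{Vau}.
\begin{itemize}
\item[(a)] If $p\nmid k$ and $l\not\equiv1\pmod k$, then $S(q,a)$ is independent of $a$. Moreover $\rho(q)=1$ if $k\mid l$, and $\rho(q)\le p^{-1/k}$ otherwise.
\item[(b)] If $p\nmid k$ and $l\equiv1\pmod k$, then $S(q,a)$ depends only on $a$ modulo $p$, and $\rho(q)\le kp^{1/k-1/2}$.
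\item[(c)] If $p\mid k$, then $S(q,a)$ depends only on $a$ modulo $(q,p^k)$.
\end{itemize}
In particular, when $u\ge2k$ and $k\nmid l$, one has $\rho(p^l)^u\ll p^{-1}$. The Euler factors of $\sum\rho(q)^uq^{-1/k-\eps}$ are therefore $1+O(p^{-1-\eps})$, whence
\begin{equation}\label{2.2}
\sum_{q\le X}\rho(q)^u\ll X^{1/k+\eps}\qquad(u\ge2k).
\end{equation}
It follows that
\begin{equation}\label{2.3}
\grS_u(n)-\grS_u(n;X)\ll X^{-(u-k-1)/k+\eps}\qquad(u\ge2k).
\end{equation}

For $1\le j\le s-2k$ and $\bfh\in\dbZ^j$, define
$$A_j(q;\bfh)=\suma\bigl(q^{-1}S(q,a)\bigr)^{s-j}S(q,a,h_1)\cdots S(q,a,h_j)e(-na/q),$$
and let $A_j(q)$ be the maximum over $\bfh$ of $|A_j(q;\bfh)|/\prod_i(q,h_i)$. When $(q_1,q_2)=1$, the Chinese remainder theorem gives
$$A_j(q_1q_2;\bfh)=A_j(q_1;\overline{q}_2\bfh)A_j(q_2;\overline{q}_1\bfh),$$
where the bars denote inverses. Hence $A_j(q_1q_2)\le A_j(q_1)A_j(q_2)$.

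\begin{lemma}\label{l2.1}
Let $q=p^l$ and $1\le j\le s-2k$. Then $q^{\lambda-j}A_j(q)\ll q^\eps$. If $p\nmid kn$, then $q^{\lambda-j}A_j(q)\ll q^\eps p^{-1}$.
\end{lemma}

\begin{proof}
Suppose first that $j=1$. For every integer $m$, the solutions of $r^k\equiv m\pmod q$ form at most $2k$ cosets of a subgroup of $\dbZ/q\dbZ$. This is clear if $q\mid m$. Otherwise, if there are solutions, then $m=p^{kt}m'$ with $p\nmid m'$ and $kt<l$, and $r/p^t$ lies in one of at most $2k$ classes modulo $p^{l-kt}$. The sum of $e(hr/q)$ over a coset of size $d$ vanishes unless $d\mid h$. Thus
\begin{equation}\label{2.4}
\sum_{r^k\equiv m\ ({\rm mod}\ q)}e(hr/q)\ll(q,h).
\end{equation}

Let $\varphi(a)$ equal $(q^{-1}S(q,a))^{s-1}$ when $p\nmid a$, and $0$ otherwise. This function has period $d$, where $d=p$ in cases (a) and (b), and $d=(q,p^k)$ in case (c). Writing $\varphi(a)=\sum_{t=1}^d\widehat\varphi(t)e(at/d)$, we obtain
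$$A_1(q;h)=q\sum_{t=1}^d\widehat\varphi(t)\sum_{r^k\equiv n-tq/d\ ({\rm mod}\ q)}e(hr/q).$$
By Parseval's identity, $\sum|\widehat\varphi(t)|\le d^{1/2}\max|\varphi|$. In case (a) the factor $d^{1/2}$ may be replaced by $2$, and in case (c) it is bounded. We infer from (\ref{2.4}) that
$$q^{\lambda-1}A_1(q)\ll q^{-1/k}\rho(q)^{s-1},$$
except that in case (b) a factor $p^{1/2}$ must be inserted. In case (b) the resulting bound is $O(p^{-(s-2)(1/2-1/k)})=O(p^{-1})$. In the other cases it is also $O(p^{-1})$, by virtue of the factor $q^{-1/k}$ if $k\mid l$, and of $\rho(q)^{s-1}$ if not.

Now let $j\ge2$. From (\ref{2.1}) we have
\begin{equation}\label{2.5}
q^{\lambda-j}A_j(q)\ll q^{\eps-(j-2)(1/2-1/k)}\rho(q)^{s-j}.
\end{equation}
This suffices unless $k\mid l$ and $p\nmid kn$, in which case we must save a further factor $p$. Here $S(q,a)$ is independent of $a$. Let $S_y(a,h)$ be the part of $S(q,a,h)$ with $r\equiv y\pmod p$. The substitution $r\mapsto r+q/p$ shows that $S_y(a,h)=0$ unless $kay^{k-1}+h\equiv0\pmod p$. Also, $S_y(a,h)$ obeys the bound (\ref{2.1}). Indeed, when $p\mid h$ it is either $0$ or $S(q,a,h)$, and when $p\nmid h$ we use
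$$S_y(a,h)=p^{-1}\sum_{b=1}^pe(-by/p)S(q,a,h+bq/p).$$

Since the reduced residues are invariant under $a\mapsto a+q/p$, the sum
$$\suma S_{y_1}(a,h_1)\cdots S_{y_j}(a,h_j)e(-na/q)$$
vanishes unless $y_1^k+\dots+y_j^k\equiv n\pmod p$. We may therefore confine attention to those $a$ and $\mathbf y$ for which
$$y_1^k+\dots+y_j^k\equiv n,\qquad kay_i^{k-1}+h_i\equiv0\quad(1\le i\le j)\pmod p.$$
As $p\nmid n$, some $y_i$ is non-zero modulo $p$, say $y_1$, and then $p\nmid h_1$. The congruences $(y_i/y_1)^{k-1}\equiv h_i/h_1$ leave $O(1)$ choices for the ratios $y_i/y_1$. The first congruence then leaves at most $k$ choices for $y_1$, and $a$ is determined modulo $p$. Thus only $O(q/p)$ pairs $(a,\mathbf y)$ contribute, and this saves a factor $p$ in (\ref{2.5}).
\end{proof}

Let $\calL_q$ be the set of functions of the form
$$\Lambda(a)=\sum_{-q/2<h\le q/2}\gamma_hS(q,a,h),$$
with $|\gamma_0|\le1/q$ and $|\gamma_h|\le1/|h|$ for $h\ne0$. Since $\sum|\gamma_h|(q,h)\ll q^\eps$, such a function is $O(q^{1/2+\eps})$. Define
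$$D_j(q)=\sup_{\Lambda_1,\dots,\Lambda_j\in\calL_q}\Bigl|\suma\bigl(q^{-1}S(q,a)\bigr)^{s-j}\Lambda_1(a)\cdots\Lambda_j(a)e(-na/q)\Bigr|.$$

\begin{lemma}\label{l2.2}
When $1\le j\le s-2k$, one has $\sum_{q\le X}q^{\lambda-j}D_j(q)\ll(nX)^\eps$.
\end{lemma}

\begin{proof}
We have $D_j(q)\ll q^\eps A_j(q)$. By Lemma \ref{l2.1}, the series $\sum q^{\lambda-j-2\eps}A_j(q)$ is majorised by an Euler product whose factors are $O(1)$ for $p\mid kn$, and $1+O(p^{-1-\eps})$ otherwise. This product is $O(n^\eps)$.
\end{proof}

We need two examples, both obtained from the identity
$$e(ar^k/q)=q^{-1}\sum_{-q/2<h\le q/2}S(q,a,h)e(-hr/q).$$
First, summation of a geometric series shows that for each $y\ge0$ the function
\begin{equation}\label{2.6}
\Lambda_y(a)=\sum_{1\le x\le y^{1/k}}e(ax^k/q)-y^{1/k}q^{-1}S(q,a)
\end{equation}
lies in $\calL_q$. Second, the polynomial $B_{km+1}$ has bounded variation and mean zero on $[0,1]$. By partial summation, therefore, $q^{-km}T_m(q,a)$ is a bounded multiple of an element of $\calL_q$.

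For $j\ge0$, define $U_{j,m}=U_{j,m}(q,a)$ by
$$\Bigl(\sum_{m\ge0}T_m(q,a)z^m/m!\Bigr)^j=\sum_{m\ge0}U_{j,m}z^m.$$
Then $U_{j,m}$ is a fixed linear combination of products $T_{m_1}\cdots T_{m_j}$ with $m_1+\dots+m_j=m$. Hence, for $1\le j\le s-2k$,
\begin{equation}\label{2.7}
\suma\bigl(q^{-1}S(q,a)\bigr)^{s-j}U_{j,m}e(-na/q)\ll q^{km}D_j(q).
\end{equation}
Also, by (\ref{1.3}),
\begin{equation}\label{2.8}
C_\nu(q,a)=\sum_{j+km=\nu}(-1)^m\binom sj\bigl(\Gamma_kq^{-1}S(q,a)\bigr)^{s-j}U_{j,m}.
\end{equation}

\begin{lemma}\label{l2.3}
When $0\le\nu<\lambda$, the function $\grC_\nu$ is a singular series. If also $\nu\ge1$, then $\grC_\nu(n)-\grC_\nu(n;X)\ll X^{\nu-\lambda}(nX)^\eps$.
\end{lemma}

\begin{proof}
The case $\nu=0$ is covered by (\ref{2.3}). Otherwise, the non-zero terms of (\ref{2.8}) have $1\le j\le\nu\le s-2k$, and in (\ref{2.7}) we have $q^{km}=q^{\nu-\lambda}q^{\lambda-j}$. It remains to apply Lemma \ref{l2.2} on dyadic intervals.
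\end{proof}

\section{A smoothed generating function}

In \S\S3--5 we let $N$ be a large integer, put $P=N^{1/k}$, and suppose that $N/2\le n\le N$. Fix a smooth function $W:\dbR\to[0,1]$, supported in $(-2,2)$ and equal to $1$ on $[-\frac32,\frac32]$. Put
$$F(\alpha)=\sum_{x\ge1}W(x^k/N)e(\alpha x^k),\qquad V(\beta)=\int_0^\infty W(t^k/N)e(\beta t^k)\d t.$$
The weight does not affect the representations of $n$, so that
\begin{equation}\label{3.1}
R_s(n)=\int_0^1F(\alpha)^se(-n\alpha)\d\alpha.
\end{equation}
To a triple $(q,a,\beta)$ we attach the quantities
$$M=q^{-1}S(q,a)V(\beta),\qquad E=F(a/q+\beta)-M,\qquad\grh=q(1+N^2\beta^2)^{1/2},$$
and we call $\grh$ the {\it height}. We have $V(\beta)=k^{-1}P\int_0^\infty W(y)y^{1/k-1}e(N\beta y)\d y$. Differentiating under the integral, splitting the range at $y=q/\grh$, and integrating by parts in the upper portion, we find that
\begin{equation}\label{3.2}
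V^{(d)}(\beta)\ll PN^d(\grh/q)^{-1/k-d}\qquad(d\ge0).
\end{equation}
By \cite[Theorem 4.1]{Vau}, for all real $\beta$ and $X\ge1$ one has
\begin{equation}\label{3.3}
f(a/q+\beta;X)-q^{-1}S(q,a)\int_0^Xe(\beta t^k)\d t\ll q^{1/2+\eps}(1+X^k|\beta|)^{1/2}.
\end{equation}
On taking $X=(yN)^{1/k}$ and integrating against $-W'(y)$ over $y>0$, we obtain
\begin{equation}\label{3.4}
E\ll\grh^{1/2+\eps}.
\end{equation}
For heights below $P$, the next lemma gives much more.

\begin{lemma}\label{l3.1}
Let $g$ be smooth on $[0,\infty)$, with all derivatives decaying rapidly, and put $G(t)=g(t^k)$. Then for each $K\ge1$ one has
\begin{align*}
\sum_{x\ge1}G(x)e(ax^k/q)={}&q^{-1}S(q,a)\int_0^\infty G(t)\d t+\sum_{m<K}T_m(q,a)\frac{g^{(m)}(0)}{m!}\\
&+O\Bigl(q^{kK}\int_0^\infty|G^{(kK)}(t)|\d t\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
For $1\le r\le q$, the Euler--Maclaurin formula shows that $\sum_{l\ge0}G(r+lq)$ is equal to
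$$\frac1q\int_0^\infty G(t)\d t-\sum_{d<kK}\frac{B_{d+1}(r/q)}{(d+1)!}q^dG^{(d)}(0)+O\Bigl(q^{kK-1}\int_0^\infty|G^{(kK)}(t)|\d t\Bigr).$$
Here $G^{(d)}(0)=0$ unless $d=km$, in which case it is $(km)!\,g^{(m)}(0)/m!$. Multiply by $e(ar^k/q)$ and sum over $r$.
\end{proof}

With $g(y)=W(y/N)e(\beta y)$, we have $G^{(d)}(t)\ll(\grh/(qP))^d$, and so
\begin{equation}\label{3.5}
E=\sum_{m<K}T_m(q,a)\frac{(2\pi i\beta)^m}{m!}+O\bigl(P(\grh/P)^{kK}\bigr).
\end{equation}
The $m$th term of this sum is trivially $O(q(\grh/P)^{km})$.

Minor arc estimates for $f$ transfer to $F$.

\begin{lemma}\label{l3.2}
Let $0<\theta<\phi$ and $Z\asymp P^\phi$. Let $\mathfrak n$ be the set of $\alpha\in[0,1)$ for which every representation $\alpha=a/q+\beta$ has height exceeding $Z$. Then, with $P_1=(2N)^{1/k}$, for each fixed $t\ge1$ one has
$$\int_{\mathfrak n}|F(\alpha)|^t\d\alpha\ll1+\int_{\grm_\theta(P_1)}|f(\alpha;P_1)|^t\d\alpha.$$
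\end{lemma}

\begin{proof}
Fourier inversion gives $F(\alpha)=\int_\dbR\widehat W(\gamma)f(\alpha+\gamma/N;P_1)\d\gamma$. Put $\sigma=(\phi-\theta)/2$. Since $\widehat W$ decays rapidly, the range $|\gamma|>P^\sigma$ contributes $O(1)$. If $|\gamma|\le P^\sigma$ and $\alpha+\gamma/N$ lies outside $\grm_\theta(P_1)$ modulo $1$, then $\alpha$ has a representation of height $O(P^{\theta+\sigma})$, and so $\alpha\notin\mathfrak n$. The lemma now follows from Minkowski's inequality.
\end{proof}

\section{The major arc contribution dissected}

Given functions $G(q,a,\beta)$ and $\Phi(q,\beta)$, write
$$\grI(G;\Phi)=\sum_{q=1}^\infty\int_\dbR\Phi(q,\beta)\suma G(q,a,\beta)e(-n(a/q+\beta))\d\beta.$$
Let $H$ run over $1,2,4,\dots$, and put $\Phi_H=W(\grh/H)$ and $\Psi_H=\Phi_H-\Phi_{H/2}$. Then $\sum_{H\le Z}\Psi_H=\Phi_Z$ when $Z$ is a power of $2$, and $\sum_H\Psi_H=1$. On the support of $\Psi_H$ we have $\grh\asymp H$ and $q\le2H$. With $B=H/q$, we also have $\beta\ll B/N$ there, and (\ref{3.2}) gives
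\begin{equation}\label{4.1}
\frac{\partial^d}{\partial\beta^d}\bigl(V(\beta)^u\Psi_H(q,\beta)\bigr)\ll P^uB^{-u/k}(N/B)^d.
\end{equation}

Our first estimate uses no cancellation. Write
$$\|G\|_H=\sum_q\suma\int_\dbR|G\Psi_H|\d\beta,\qquad\omega_j(\xi)=j+\xi\Bigl(\frac{s-j-k-1}k-\frac j2\Bigr).$$

\begin{lemma}\label{l4.1}
When $0\le j\le s-2k$ and $H=P^\xi$, one has
$$\|M^{s-j}E^j\|_H\ll P^{s-k-\omega_j(\xi)}H^\eps\quad\text{and}\quad\|E^s\|_H\ll P^{-k}H^{2+s/2+\eps}.$$
\end{lemma}

\begin{proof}
On the support of $\Psi_H$ we have $M\ll P\rho(q)H^{-1/k}$ and $E\ll H^{1/2+\eps}$. For each $q\le2H$, the sum over $a$ and the integral over $\beta$ together have mass $O(H/N)$. The second bound follows at once, and the first follows from (\ref{2.2}).
\end{proof}

When $s=Jk+3$ and $H$ is near $P$, this lemma is inadequate for $j=1$ and $j=2$. These terms are handled by the next one.

\begin{lemma}\label{l4.2}
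When $j\in\{1,2\}$, one has
$$\grI(M^{s-j}E^j;\Psi_H)\ll P^{s-k}(H/P)^jH^{-\lambda}(HP)^\eps.$$
\end{lemma}

\begin{proof}
Fix $q\le2H$, and put $u=s-j$ and
$$\kappa(y)=\int_\dbR V(\beta)^u\Psi_H(q,\beta)e(-\beta y)\d\beta.$$
Two integrations by parts, using (\ref{4.1}), show that
$$\kappa^{(d)}(y)\ll P^uB^{-u/k}(B/N)^{d+1}(1+B|y|/N)^{-2}.$$
Hence $\int_\dbR|\kappa^{(d)}(y)|\d y\ll P^uB^{-u/k}(B/N)^d$. Next, in the notation (\ref{2.6}), partial summation gives
$$E=-\int_0^\infty\Lambda_y(a)\frac{\partial}{\partial y}\bigl(W(y/N)e(\beta y)\bigr)\d y.$$
Consequently,
$$\int_\dbR V(\beta)^uE^j\Psi_He(-n\beta)\d\beta=(-1)^j\int_{(0,\infty)^j}\Lambda_{y_1}(a)\cdots\Lambda_{y_j}(a)\Upsilon(\mathbf y)\d\mathbf y,$$
where
$$\Upsilon(\mathbf y)=\frac{\partial^j}{\partial y_1\cdots\partial y_j}\Bigl(W(y_1/N)\cdots W(y_j/N)\kappa(n-y_1-\dots-y_j)\Bigr).$$
This function does not depend on $a$. Since $B\ge\frac12$ and $u/k\ge\lambda$, we have
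$$\int|\Upsilon(\mathbf y)|\d\mathbf y\ll\sum_{d=0}^jN^{d-1}\int_\dbR|\kappa^{(d)}(y)|\d y\ll P^{u-k}B^{j-\lambda}.$$
On taking the sum over $a$ inside the integral over $\mathbf y$, we conclude that
$$\grI(M^{s-j}E^j;\Psi_H)\ll P^{s-k-j}\sum_{q\le2H}D_j(q)(H/q)^{j-\lambda},$$
and Lemma \ref{l2.2} completes the proof.
\end{proof}

The terms arising from (\ref{3.5}) are
$$G_{j,m}=M^{s-j}U_{j,m}(q,a)(2\pi i\beta)^m.$$
Note that $G_{0,0}=M^s$, and that $G_{0,m}=0$ for $m\ge1$.

\begin{lemma}\label{l4.3}
When $1\le j\le s-2k$ and $m\ge0$, one has
$$\grI(G_{j,m};\Psi_H)\ll P^{s-k}(H/P)^{j+km}H^{-\lambda}(HP)^\eps.$$
The same bound holds with absolute values taken outside the sum over $a$.
\end{lemma}

\begin{proof}
The sum over $a$ factors out, and is estimated by (\ref{2.7}). By (\ref{4.1}), the integral over $\beta$ is $O(P^{s-k-j-km}B^{m+1-(s-j)/k})$. Since $j\ge1$, we have $m+1-(s-j)/k\le j+km-\lambda$. The total is therefore
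$$\ll P^{s-k-j-km}H^{j+km-\lambda}\sum_{q\le2H}q^{\lambda-j}D_j(q),$$
and we again apply Lemma \ref{l2.2}.
\end{proof}

\section{The major arc contribution assembled}

Suppose now that
\begin{equation}\label{5.1}
J\ge1\quad\text{and}\quad s\ge\max\{Jk+3,\,2k+2J+1\}.
\end{equation}
We claim that
\begin{equation}\label{5.2}
\Theta>\max\{1,\,Jk/(s-k-1)\}.
\end{equation}
Since $s>2J+4$ and $s-k-1>2J$, the only point at issue is the inequality $2(s-J)(s-k-1)>Jk(s+4)$. Its left hand side is
$$s^2+s(s-2k-2J-2)+2Jk+2J\ge s^2-s+2Jk+2J,$$
and its right hand side is at most $(s-3)(s+2)+2Jk=s^2-s+2Jk-6$. This proves (\ref{5.2}).

\begin{lemma}\label{l5.1}
Assume (\ref{5.1}), let $\max\{1,Jk/(s-k-1)\}<\phi<\Theta$, and let $Z\asymp P^\phi$ be a power of $2$. Then there is a number $\delta>0$ such that
$$\grI(F^s;\Phi_Z)=\sum_{\nu=0}^J\grC_\nu(n)n^{(s-\nu)/k-1}+O(P^{s-k-J-\delta}).$$
\end{lemma}

\begin{proof}
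Call a quantity {\it negligible} if it is $O(P^{s-k-J-\delta})$ for some $\delta>0$. Put $\eta=1/(12s)$, and let $Y\asymp P^{1-\eta}$ be a power of $2$. Since $\lambda\ge J+1/k$, the quantity $P^{s-k+\eps}Y^{-\lambda}$ is negligible. Put $j_0=\max\{J+1,3\}$, so that $j_0\le s-2k$. Then
\begin{equation}\label{5.3}
F^s=\sum_{j<j_0}\binom sjM^{s-j}E^j+O\bigl(|M|^{s-j_0}|E|^{j_0}+|E|^s\bigr).
\end{equation}

The function $\omega_j(\xi)$ is affine in each of $j$ and $\xi$. Our choice of $\phi$ gives $\omega_0(\phi)>J$ and $\omega_s(\phi)>s-\phi(s+4)/2>J$. Hence $\omega_j(\phi)>J$ for $0\le j\le s$. When $j\ge3$, moreover,
$$\omega_j(1)\ge\omega_3(1)=(s-4)/k+\tfrac12\ge J+\tfrac16,$$
and so $\omega_j(1-\eta)\ge J+\frac16-\eta s/k>J$. Finally, $\omega_{j_0}(0)>J$. Lemma \ref{l4.1} therefore shows that the following contributions are negligible:
\begin{itemize}
\item[(i)] that of the error term in (\ref{5.3}), for $H\le Z$;
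\item[(ii)] that of $M^{s-j}E^j$ with $3\le j<j_0$, for $Y<H\le Z$;
\item[(iii)] that of $M^s$, summed over all $H>Z$.
\end{itemize}
Since $\lambda>2$, Lemma \ref{l4.2} extends (ii) to $j=1$ and $j=2$. Thus, apart from a negligible error, $\grI(F^s;\Phi_Z)$ is equal to
$$\grI(M^s;1)+\sum_{1\le j<j_0}\binom sj\grI(M^{s-j}E^j;\Phi_Y).$$

On the support of $\Phi_Y$ we have $\grh/P\ll P^{-\eta}$, and so (\ref{3.5}) yields
$$E^j=\sum_{m<K}U_{j,m}(2\pi i\beta)^m+O(P^{j-\eta kK}).$$
Taking $K$ large, we may replace $M^{s-j}E^j$ by $\sum_{m<K}G_{j,m}$. If $j+km>J$ and $H\le Y$, then
$$(H/P)^{j+km}H^{-\lambda}\ll P^{-J-1}+Y^{-\lambda},$$
so that $\grI(G_{j,m};\Phi_Y)$ is negligible by Lemma \ref{l4.3}. If $j+km\le J$, then $j+km<\lambda$, and the same lemma shows that the sum of $\grI(G_{j,m};\Psi_H)$ over all $H>Y$ converges and is $O(P^{s-k+\eps}Y^{-\lambda})$. Hence
\begin{equation}\label{5.4}
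\grI(F^s;\Phi_Z)=\sum_{j+km\le J}\binom sj\grI(G_{j,m};1)+O(P^{s-k-J-\delta}).
\end{equation}

Each term of (\ref{5.4}) is the product of a series and an integral. Now $V$ is the Fourier transform of the function $k^{-1}y^{1/k-1}W(y/N)$ on $(0,\infty)$. The $u$-fold convolution of this function is $\Gamma_k^uy^{u/k-1}/\Gamma(u/k)$ for $0<y<3N/2$. We take $u=s-j$, and note that $u-km\ge s-J>k$. Fourier inversion may therefore be differentiated $m$ times, giving
$$\int_\dbR V(\beta)^u(2\pi i\beta)^me(-n\beta)\d\beta=\frac{(-1)^m\Gamma_k^u}{\Gamma(u/k-m)}n^{u/k-m-1}.$$
The lemma follows on collecting the terms with $j+km=\nu$ and recalling (\ref{2.8}).
\end{proof}

\section{The minor arcs, and exceptional sets}

Assume (\ref{5.1}), and let $0<\theta<\Theta$. By (\ref{5.2}), we may choose $\phi>\theta$ as in Lemma \ref{l5.1}. Since $\phi<k/2$, the arcs of height at most $2Z$ about distinct rationals are disjoint. Hence
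$$\chi(\alpha)=\sum_{a/q\in\mathbb Q}\Phi_Z(q,\alpha-a/q)$$
has period $1$, takes values in $[0,1]$, and equals $1$ outside the set $\mathfrak n$ of Lemma \ref{l3.2}. By (\ref{3.1}) and Lemma \ref{l5.1}, for $N/2\le n\le N$ one has
\begin{equation}\label{6.1}
R_s(n)-\sum_{\nu=0}^J\grC_\nu(n)n^{(s-\nu)/k-1}=\int_{\mathfrak n}(1-\chi)F^se(-n\alpha)\d\alpha+O(P^{s-k-J-\delta}).
\end{equation}

\begin{proof}[The proof of Theorem \ref{t1}]
The complement of $\grm_\theta$ has measure $O(P^{2\theta-k})$, and Hua's lemma \cite[Lemma 2.5]{Vau} gives $\int_0^1|f|^4\d\alpha\ll P^{2+\eps}$. Since $\theta<k/2$, Schwarz's inequality shows that $\int_{\grm_\theta}|f|^2\d\alpha\sim P$. Hence $\int_{\grm_\theta}|f|^s\d\alpha\gg P^{s/2}$, and (\ref{1.5}) forces $s>2k+2J$. Thus (\ref{5.1}) holds. The theorem now follows from (\ref{6.1}) with $N=n$, together with Lemmata \ref{l2.3} and \ref{l3.2}.
\end{proof}

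\begin{proof}[The proof of Theorem \ref{t2}]
The interval $[P^{1-k},2P^{1-k}]$ lies in $\grm$. On this interval, (\ref{3.3}) with $q=1$ gives $|f(\alpha)|\asymp\alpha^{-1/k}\asymp P^{1-1/k}$. Hence $\int_\grm|f|^s\d\alpha\gg P^{s-k+1-s/k}$, and every $J$-admissible exponent satisfies $s>(J+1)k$. In particular $s\ge Jk+3$ and $\Theta>1$, so that Theorem \ref{t1} applies with $\theta=1$.

Next put $k_0=\min\{2^{k-1},k(k-1)\}$. Weyl's inequality and \cite[Theorem 5]{Bou} show that $\sup_\grm|f|\ll P^{1-1/k_0+\eps}$. Also, \cite[Theorem 2.1]{Woo12} combines with Vinogradov's mean value theorem \cite{BDG,Woo19} to give $\int_\grm|f|^{k(k+1)}\d\alpha\ll P^{k^2-1+\eps}$. For $t\ge k(k+1)$, therefore,
\begin{equation}\label{6.2}
\int_\grm|f(\alpha)|^t\d\alpha\ll P^{t-k-1-(t-k(k+1))/k_0+\eps}.
\end{equation}
When (\ref{1.6}) holds and $t=s$, this is $O(P^{s-k-J-\delta})$ for some $\delta>0$. The second assertion follows from (\ref{6.1}) and Lemma \ref{l3.2}.
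\end{proof}

\begin{proof}[The proof of Theorem \ref{t4}]
Neither $F$ nor $\chi$ depends on $n$. By Bessel's inequality and Lemma \ref{l3.2}, the sum over $N/2\le n\le N$ of the squared modulus of (\ref{6.1}) is $o(NP^{2(s-k-J)})$. The first assertion follows on summing over dyadic intervals. When $k=3$ and $s\ge4J+5$, the condition (\ref{5.1}) holds, and (\ref{6.2}) with $t=2s$ supplies the hypothesis with $\theta=1$.
\end{proof}

It remains to justify two comments made in the introduction. First, make the unproved assumption that the left hand side of (\ref{3.3}), with $X=P$, is $O(P^{1/2+\eps})$ whenever $q\le P^{k/2}$ and $|q\beta|\le P^{-k/2}$. Dirichlet's theorem and the argument of Lemma \ref{l4.1} with $j=0$ then give
$$\int_{\grm_\theta}|f(\alpha)|^s\d\alpha\ll P^{s/2+\eps}+P^{s-k-\theta(s-k-1)/k+\eps}.$$
By (\ref{5.2}), this implies (\ref{1.5}) throughout the range (\ref{5.1}), provided that $\theta$ is close to $\Theta$.

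Second, suppose that (\ref{1.1}) holds with coefficients (\ref{1.4}), where $J\ge2$ and $s=Jk+3$. Let $\alpha\in\grm$, multiply (\ref{1.1}) by $e^{-n/N}e(n\alpha)$, and sum over $n$. By (\ref{2.3}) and Lemma \ref{l2.3}, we may truncate each $\grC_\nu$ at $q\le P$ with a total error $O(P^{s-J+1})$. From (\ref{2.8}) we have $C_\nu(q,a)\ll q^{\nu-(s-\nu)/k}$, while for $\mu>1$ and $q\le P$,
$$\sum_{n\ge1}n^{\mu-1}e^{-n/N}e(n(\alpha-a/q))\ll\|\alpha-a/q\|^{-\mu}\ll(qN/P)^\mu.$$
It follows that
$$\Bigl|\sum_{x\ge1}e^{-x^k/N}e(\alpha x^k)\Bigr|^s\ll P^{s+2-(s-J)/k}.$$
This is a bound of Weyl type on $\grm$, with an exponent that tends to $(k-1)/k^2$ as $J\to\infty$.

\section{The uniqueness of the coefficients}

We turn to Theorem \ref{t3}. Let $I$ be the largest integer with $s\ge Ik+3$ if $k$ is odd, and with $s\ge Ik+2$ if $k$ is even. We must show that there is no expansion of order exceeding $I$. Note that $I\le\lambda\le I+1$ and $s-I\ge2k$.

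From now on $N$ is a large real number, $P=N^{1/k}$ and $X=P^{k-5/4}$. For $0\le\nu\le I$, the function $\grC_\nu$ is a singular series, and
\begin{equation}\label{7.1}
\grC_\nu(n)-\grC_\nu(n;X)\ll P^{\nu-\lambda-3/(4k)}(nP)^\eps.
\end{equation}
When $k$ is odd and $\nu\ge1$, this follows from Lemma \ref{l2.3}, since $\lambda-\nu\ge1/k$ and $X\ge P^{7/4}$. In the remaining cases $\grC_\nu$ is a multiple of $\grS_{s-\nu}$, and (\ref{7.1}) follows from (\ref{2.3}), since $(k-\frac54)(s-k-1)\ge s-\frac54$ for $s\ge2k+3$.

We test $R_s(n)$ against weights $w(y)=\sum_{l=1}^Lb_le^{-ly}$ with real coefficients. Put
$$F_l(\alpha)=\sum_{x\ge1}e^{-lx^k/N}e(\alpha x^k).$$
The advantage of such weights is the exact formula
\begin{equation}\label{7.2}
\calR(\alpha):=\sum_{n\ge1}R_s(n)w(n/N)e(n\alpha)=\sum_lb_lF_l(\alpha)^s,
\end{equation}
which will be evaluated at individual rationals, with no reference to minor arcs.

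\begin{lemma}\label{l7.1}
Let $\grC$ be a singular series with coefficients $\gamma(q,a)$, and let $\mu\ge1$. Suppose that $w$ vanishes at $0$ to order at least $K$, where $K$ is large in terms of $\grC$, $\mu$ and $k$. Then for $q\le P^{9/8}$ and $(a,q)=1$, one has
$$\sum_{n\ge1}\grC(n;X)n^{\mu-1}w(n/N)e(na/q)=\gamma(q,a)\Gamma(\mu)\sum_lb_l(N/l)^\mu+O(1).$$
\end{lemma}

\begin{proof}
Extend $y^{\mu-1}w(y)$ by zero to $y\le0$. Its Fourier transform is $O(|\xi|^{-K})$, and takes the value $\Gamma(\mu)\sum b_ll^{-\mu}$ at $0$. Apply Poisson summation to each frequency $a/q-b/r$ with $r\le X$. Exactly one of these is an integer, and it gives the main term. The others are at distance at least $1/(qX)\ge P^{1/8}/N$ from $\dbZ$. The total error is therefore $O(X^AN^\mu P^{-K/8})$, where $A$ depends only on $\grC$.
\end{proof}

\begin{lemma}\label{l7.2}
Let $0\le\nu\le I$. Suppose that $R_s(n)$ has an expansion of order $\nu$ with coefficients $\grC_0,\dots,\grC_{\nu-1},\grC$, where $\grC$ is a singular series. Then $\grC=\grC_\nu$.
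\end{lemma}

\begin{proof}
Take $w(y)=e^{-y}(1-e^{-y})^K$ with $K$ large. Write $\mu_h=(s-h)/k$ and $\sigma_h=\sum_lb_ll^{-\mu_h}$. Since $w$ is positive on $(0,\infty)$, we have $\sigma_\nu>0$. Fix $a/q$. By Lemma \ref{l3.1} with $g(y)=e^{-ly/N}$, together with (\ref{1.3}) and (\ref{7.2}), we have
$$\calR(a/q)=\sum_{h\le\nu}C_h(q,a)\sigma_hP^{s-h}+O(P^{s-\nu-1}).$$
On the other hand, let $\gamma(q,a)$ be the coefficients of $\grC$. The assumed expansion, (\ref{7.1}) and Lemma \ref{l7.1} give
$$\calR(a/q)=\sum_{h<\nu}C_h(q,a)\sigma_hP^{s-h}+\gamma(q,a)\Gamma(\mu_\nu)\sigma_\nu P^{s-\nu}+o(P^{s-\nu}).$$
Hence $\gamma(q,a)=C_\nu(q,a)/\Gamma(\mu_\nu)$, as required.
\end{proof}

Define the remainder
$$\Delta(n)=R_s(n)-\sum_{\nu=0}^I\grC_\nu(n)n^{(s-\nu)/k-1}.$$
To study it, we choose a weight that annihilates every term of the expansion. Given a large integer $K$, we take $L=K+I+3$, and select $b_1,\dots,b_L$, not all zero, with
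\begin{equation}\label{7.3}
\sum_lb_ll^d=0\quad(0\le d<K),\qquad\sum_lb_ll^{-(s-\nu)/k}=0\quad(0\le\nu\le I+1).
\end{equation}
Then the main term in Lemma \ref{l7.1} vanishes for $\mu=(s-\nu)/k$ and $0\le\nu\le I+1$. By (\ref{7.1}), it follows that for $q\le P^{9/8}$ one has
\begin{equation}\label{7.4}
\calR(a/q)=\sum_{n\ge1}\bigl(\Delta(n)w(n/N)+r(n)\bigr)e(na/q)+O(1),
\end{equation}
where $r(n)$ is independent of $a/q$ and satisfies
\begin{equation}\label{7.5}
r(n)\ll P^{s-k-\lambda-3/(4k)+\eps}e^{-n/(2N)}.
\end{equation}

We apply this with $q=p^k\le P^{9/8}$, where $p\equiv-1\pmod k$. For such $q$ we have $q^{-1}S(q,a)=1/p$. Write $F_l(a/q)=M_l+E_l(a)$, where $M_l=\Gamma_kl^{-1/k}P/p$. Partial summation using (\ref{2.6}) gives $E_l(a)\ll q^{1/2+\eps}$, which is $o(P/p)$. The multiples of $p$ contribute $M_l+O(1)$ to $F_l(a/q)$, and so
\begin{equation}\label{7.6}
E_l(a)=G_l(a)+O(1),\quad\text{where}\quad G_l(a)=\sum_{p\nmid x}e^{-lx^k/N}e(ax^k/q).
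\end{equation}
Also, $\sum b_lM_l^s=0$ by (\ref{7.3}). Finally, Ramanujan's sum is given by
\begin{equation}\label{7.7}
c_q(m)=\suma e(am/q)=q\,\mathbf 1_{q\mid m}-(q/p)\,\mathbf 1_{(q/p)\mid m},
\end{equation}
and the sum of $|c_q(m)|$ over a period is at most $2q$.

\section{The remainder, for odd $k$}

\begin{lemma}\label{l8.1}
Let $k$ be odd, and let $\grC$ be any singular series. Then
$$\Delta(n)-\grC(n)n^{(s-I-1)/k-1}=\Omega\bigl(n^{(s-\lambda)/k-1}\bigr).$$
\end{lemma}

\begin{proof}
Choose $w$ as in (\ref{7.3}), with $K$ large in terms of $\grC$ also. Let $t$ be a small positive constant, to be fixed below. Let $p\to\infty$ through primes congruent to $-1$ modulo $k$, put $q=p^k$ and $P=tq$, and consider
$$\Sigma=\suma\calR(a/q).$$

Suppose that the lemma is false. We substitute for $\Delta(n)$ in (\ref{7.4}), and replace $\grC(n)$ by $\grC(n;X)$. Since $I+1\ge\lambda$, this changes the $n$th term by $o(P^{s-k-\lambda})e^{-n/(2N)}$, uniformly in $n$. The part involving $\grC(n;X)$ is $O(1)$ by Lemma \ref{l7.1}. On summing over $a$, we obtain
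\begin{equation}\label{8.1}
\Sigma=o(P^{s-k-\lambda})\sum_{n\ge1}|c_q(n)|e^{-n/(2N)}+O(q)=o(P^{s-\lambda}).
\end{equation}

We now evaluate $\Sigma$ by expanding (\ref{7.2}) binomially. Observe that $P^{s-\lambda}\asymp(P/p)^{s-2}q^2$. Since $c_q(x^k)=0$ for $p\nmid x$, it follows from (\ref{7.6}) that $\sum_a^*E_l(a)\ll q$. The terms linear in $E_l$ thus contribute $O((P/p)^{s-1}q)$. Those of degree three or more contribute $O((P/p)^{s-3}q^{5/2+\eps})$. Both bounds are $o(P^{s-\lambda})$, and therefore
\begin{equation}\label{8.2}
\Sigma=\binom s2\sum_lb_lM_l^{s-2}\suma G_l(a)^2+o(P^{s-\lambda}).
\end{equation}

As $k$ is odd, we have $(k,p(p-1))=1$. When $p\nmid xy$, therefore, the integers $x^k+y^k$ and $x+y$ are divisible by the same powers of $p$. Hence
$$\suma G_l(a)^2=\sum_{m\ge1}c_q(m)\sum_{\substack{x+y=m\\p\nmid xy}}e^{-l(x^k+y^k)/N}.$$
Only multiples $m$ of $p$ contribute. Put
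$$\psi_l(v)=\int_0^v\exp\bigl(-lt^{-k}(z^k+(v-z)^k)\bigr)\d z.$$
The integrand is unimodal, and $z^k+(v-z)^k\ge2^{1-k}v^k$. For $p\mid m$, the inner sum above is thus
$$(1-1/p)q\psi_l(m/q)+O\bigl(\exp(-2^{1-k}(m/P)^k)\bigr).$$
By (\ref{7.7}), we deduce that
\begin{align*}
\suma G_l(a)^2&=(1-1/p)q^2\Bigl(\sum_{h\ge1}\psi_l(h)-\frac1p\sum_{h\ge1}\psi_l(h/p)\Bigr)+O(q)\\
&=q^2\Bigl(\sum_{h\ge1}\psi_l(h)-\Gamma_k^2t^2l^{-2/k}+o(1)\Bigr),
\end{align*}
the second sum over $h$ being a Riemann sum for $\int_0^\infty\psi_l(v)\d v=\Gamma_k^2t^2l^{-2/k}$. On substituting into (\ref{8.2}), the terms in $l^{-2/k}$ cancel by (\ref{7.3}). Hence
$$\Sigma=\binom s2(\Gamma_kP/p)^{s-2}q^2\bigl(\sigma(t)+o(1)\bigr),\quad\text{where}\quad\sigma(t)=\sum_lb_ll^{-\lambda}\sum_{h\ge1}\psi_l(h).$$

Let $l_0$ be the least index with $b_{l_0}\ne0$. For $l>l_0$ and $h\ge1$, one has
$$0<\psi_l(h)\le\exp(-2^{1-k}t^{-k})\psi_{l_0}(h).$$
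We may therefore fix $t$ so small that $\sigma(t)\ne0$. Then $|\Sigma|\gg P^{s-\lambda}$, contrary to (\ref{8.1}).
\end{proof}

\section{The remainder, for even $k$}

When $k$ is even, we detect the terms linear in $E_l$ instead, using many moduli at once.

\begin{lemma}\label{l9.1}
Let $k$ be even, and let $\tau>\lambda+1/(2k)$. Then $\Delta(n)=\Omega(n^{(s-\tau)/k-1})$.
\end{lemma}

\begin{proof}
We may assume that $\tau<\lambda+3/(4k)$. Suppose that $\Delta(n)\ll n^{(s-\tau)/k-1}$. Let $\eta$ be small and positive, and let $\mathcal Q$ be the set of $q=p^k$ with $p\equiv-1\pmod k$ and $P^{(1+\eta)/k}<p\le2P^{(1+\eta)/k}$. This set has at least $P^{1/k}$ elements when $P$ is large.

By (\ref{7.5}), the coefficients in (\ref{7.4}) are $O(P^{s-k-\tau}e^{-n/(2N)})$. The fractions $a/q$ with $q\in\mathcal Q$ are spaced at least $1/N$ apart. Applying the large sieve inequality to blocks of $N$ consecutive values of $n$, and then Minkowski's inequality, we obtain
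\begin{equation}\label{9.1}
\sum_{q\in\mathcal Q}\suma|\calR(a/q)|^2\ll P^{2s-2\tau}.
\end{equation}

On the other hand, (\ref{7.2}) and (\ref{7.6}) give
$$\calR(a/q)=s(\Gamma_kP/p)^{s-1}\bigl(G(a)+O(q^{1+\eps}p/P)\bigr),$$
where
$$G(a)=\sum_{p\nmid x}g(x/P)e(ax^k/q)\quad\text{and}\quad g(z)=\sum_lb_ll^{-(s-1)/k}e^{-lz^k}.$$
The function $g$ is not identically zero, and $q^{1+\eps}p/P\ll P^{2/5}$. Now
$$\suma|G(a)|^2=\sum_{p\nmid xy}g(x/P)g(y/P)c_q(x^k-y^k).$$
Since $(k,p(p-1))=2$, the congruence $x^k\equiv y^k$ modulo a power of $p$ here implies that $x\equiv\pm y$. Consider the two terms of (\ref{7.7}) in turn. In the first, the diagonal $x=y$ contributes $(1+o(1))qP\int_0^\infty g(z)^2\d z$. The other pairs have $\max\{x,y\}\ge q/2\gg P^{1+\eta}$, and contribute $O(1)$. The second term contributes
$$\ll(q/p)P(1+Pp/q)=o(qP).$$
Hence $\sum_a^*|G(a)|^2\gg qP$, and so
$$\sum_{q\in\mathcal Q}\suma|\calR(a/q)|^2\gg P^{2+1/k}\bigl(P^{1-(1+\eta)/k}\bigr)^{2s-2}\gg P^{2s-(2s-3)/k-s\eta}.$$
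Since $(2s-3)/k=2\lambda+1/k<2\tau$, this contradicts (\ref{9.1}) when $\eta$ is small enough.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t3}]
Suppose that $R_s(n)$ has an expansion of order $J>I$ whose coefficients are singular series. These are all $O(n^\eps)$, so truncation gives an expansion of every lower order. By Lemma \ref{l7.2} and induction, the coefficients of index at most $I$ are those in (\ref{1.4}). Hence, for some singular series $\grC$,
$$\Delta(n)=(\grC(n)+o(1))n^{(s-I-1)/k-1}.$$
When $k$ is odd, this contradicts Lemma \ref{l8.1}, because $I+1\ge\lambda$. When $k$ is even, we have $I+1\ge\lambda+1/k$, and it contradicts Lemma \ref{l9.1} with $\tau=\lambda+2/(3k)$. Thus $J\le I$, which is the assertion of the theorem.
\end{proof}

\end{document}
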